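\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm0}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kh}{\mathfrak h}
\newcommand{\kp}{\mathfrak p}
\newcommand{\kS}{\mathfrak S}
\newcommand{\kgl}{\mathfrak{gl}}
\newcommand{\ksl}{\mathfrak{sl}}
\newcommand{\MP}{\cM_{F,\kp}}
\newcommand{\MG}{\cM_{F,\kg}}
\DeclareMathOperator{\tr}{tr}
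\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{Kirillov's conjecture and $\cD$-modules: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\K$ be $\R$ or $\C$, let $G=Gl_n(\K)$, and let $P$ be the stabilizer of a
nonzero vector $v_0$. Up to an automorphism of $G$, this is the group of
matrices with last row $(0,\dots,0,1)$. The following statement goes back to
Kirillov \cite{Ki}.

\medskip\noindent
{\bf Conjecture.} {\sl Irreducible unitary representations of $G$ remain
irreducible on $P$.}
\medskip

Sahi \cite{Sa} settled the case $\K=\C$. Baruch \cite{Ba} settled both cases,
deducing the conjecture by Kirillov's argument from the next theorem.

\begin{thm0}\label{thm:baruch}
Let $T$ be a distribution on $G$ which is invariant under conjugation by $P$
and on which the center of the enveloping algebra acts by scalars. Then $T$ is
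invariant under conjugation by $G$. It is a locally integrable function, real
analytic on the regular semisimple set.
\end{thm0}

Baruch descends to nilpotent points and studies the nilpotent $P$-orbits in
detail. Aizenbud--Gourevitch \cite{AG} and Sun--Zhu \cite{SZ} proved a
multiplicity one theorem which gives the $G$-invariance without any eigenvalue
condition; we do not reprove that stronger result. Galina and Laurent
\cite{GL2} derive theorem \ref{thm:baruch} from their main theorem, which says
that a certain $\cD$-module $\MP$ is holonomic and weakly tame. They argue by
induction over the centralizers of semisimple elements, and they rely on the
tameness of the $G$-invariant module $\MG$ proved in \cite{GL1,La}.

We prove both theorems by a single local argument, with no induction on the
group and no Fourier transform. Let $S$ be the set where $T$ fails to be
infinitesimally $G$-invariant, and take a point of $S$ where a certain sum of
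ranks is maximal. There are two cases. In the first, an explicit equation puts
$S$ in a non-characteristic hypersurface, which is impossible. In the second,
there are coordinates in which $T$ is even and homogeneous of degree $0$ in
some variables $t$, the set $S$ lies in $\{t=0\}$, and $G$-invariance means
$D_tT=0$. But an odd distribution of degree $-1$ cannot be supported by
$\{t=0\}$. So $T$ is $G$-invariant, and the rest of theorem \ref{thm:baruch} is
Harish-Chandra's regularity theorem. The same two cases give the two
alternatives in the definition of weak tameness. The tameness of $\MG$ is not
needed for this: the classical formula for radial parts is enough.

Several ideas come from earlier work. The points of the second case are the
\emph{relevant} points of Gan and Ginzburg \cite[\S4.3]{GG}, and lemma
\ref{lem:h} is an explicit form of one half of their description of the
nilpotent conormal bundles. The use of $\dim\C[X]v_0$ and of cyclic vectors is
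standard, see \cite{Be,Ra,GL2}. Radial parts were used to find $b$-functions by
Laurent \cite{La}. The last step of proposition \ref{prop:ode} is close in
spirit to the vanishing of invariants of unstable modules in \cite{BG}.

Section 1 gives the definitions and statements, and section 2 shows the argument
on $\ksl_2$. Section 3 contains three elementary lemmas, and section 4 the
proofs of the theorems. For theorem \ref{thm:baruch}, only section 3 and
\S\ref{sec:real} are needed.

\section{Definitions and statements.}

\subsection{Weakly tame $\cD$-modules.}

Let $\cM=\cD/\cI$ be a holonomic module on a complex manifold $\Omega$; see
\cite{Bj} for the general theory. Let $S$ be a submanifold, given by $s=0$ in
local coordinates $(x,s)$. Give $s_j$ a positive integer weight $n_j$, give
$D_{s_j}$ the weight $-n_j$ and $x$, $D_x$ the weight $0$, and put
$\eta=\sum n_js_jD_{s_j}$. A nonzero polynomial $b$ is a
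\emph{quasi-$b$-function} along $S$ if $\cI$ contains an operator $b(\eta)+Q$
in which every monomial of $Q$ has positive weight. It is \emph{tame} if all
its roots are $>-\sum n_j$. These notions are local on $S$.

\begin{defin}[\cite{GL1,GL2}]\label{def:wt}
The module $\cM$ is \emph{weakly tame} if $\Omega$ has a stratification such
that $\Ch(\cM)\subset\bigcup_S\overline{T^*_S\Omega}$ and each stratum $S$ has
one of these properties:
\begin{itemize}
\item[(i)] $S$ is open;
\item[(ii)] $\cM$ has a tame quasi-$b$-function along $S$;
\item[(iii)] $\Ch(\cM)$ contains none of the fibers of $T^*_S\Omega$.
\end{itemize}
\end{defin}

\subsection{The modules attached to conjugation.}\label{sec:mod}

Let $\kg$ be $\kgl_n(\C)$ or $\ksl_n(\C)$. In both cases $G=Gl_n(\C)$ acts by
$g\cdot X=gXg^{-1}$, and $P$ is the stabilizer of a vector $v_0\ne0$, with Lie
algebra $\kp$. We also allow direct sums of such algebras, with the product
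groups. Let $\tau(Z)$ be the vector field $X\mapsto[X,Z]$. Scalars act
trivially, so on $\ksl_n$ the fields $\tau(\kp)$ are also those given by the
stabilizer of the line $\C v_0$ in $Sl_n(\C)$. We identify a matrix $Y$ with
the covector $Z\mapsto\tr(YZ)$.

Let $F$ be a sheaf of $G$-invariant differential operators \emph{of
(H-C)-type}: its principal symbols include a power of the ideal of invariant
polynomials in $Y$ without constant term. We use only the following
consequence. Near any point, $F$ contains finitely many operators $Q_k$ which
commute with $\tau(\kg)$, and whose symbols are invariant polynomials in $Y$
vanishing simultaneously only when $Y$ is nilpotent. Put
\[
\cI_F=\cD F+\cD\tau(\kg),\quad \cJ_F=\cD F+\cD\tau(\kp),\qquad
\MG=\cD/\cI_F,\quad \MP=\cD/\cJ_F .
\]
Taking the symbols of the generators gives
\begin{equation}\label{eq:char}
\Ch(\MP)\subset\Lambda=\{(X,Y)\mid Y\text{ is nilpotent and }Y\perp[\kp,X]\}.
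\end{equation}

\subsection{Main results.}

\begin{thm}\label{thm:main}
For every $F$ of (H-C)-type, $\MP$ is holonomic and weakly tame.
\end{thm}

This is the main theorem of \cite{GL2}. Weak tameness persists when the ideal
is enlarged, so the theorem also holds if $v_0=0$ in some factors. By
\cite[theorems 1.5.6 and 1.5.7]{GL1}, it follows that $\MP$ has no quotient
supported by a hypersurface, and no such distribution solution on any real form.

Now let $\kg_\R$ be a direct sum of algebras $\kgl_n(\K)$ and $\ksl_n(\K)$,
viewed as a real Lie algebra, and let $\kg$ be its complexification. Let $G_\R$
be the product of the corresponding groups $Gl_n(\K)$, and $P_\R$ the product
of the stabilizers of nonzero vectors.

\begin{thm}\label{thm:real}
Let $T$ be a $P_\R$-invariant distribution on a $P_\R$-stable open set
$U\subset\kg_\R$, killed by some $F$ of (H-C)-type. Then $\tau(\kg)T=0$ and $T$
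is locally integrable. If $U$ is $G_\R$-stable, $T$ is $G_\R$-invariant.
\end{thm}

For $\ksl_n(\R)$ with $n$ even, the stabilizer has to be taken in $Gl_n(\R)$,
as we do here; see remark \ref{rem:sl}.

As in the earlier proofs, integrability is deduced from invariance by
Harish-Chandra's regularity theorem, which we quote in two forms. A
$G$-invariant eigendistribution on $Gl_n(\K)$ is a locally integrable function,
analytic on the regular semisimple set \cite{HC2,Va}. A distribution solution
of $\MG$ on an open subset of $\kg_\R$ is locally integrable
\cite[theorems 1.3.3 and 2.1.2]{La}.

\section{Example: matrices of size two.}

Write $X=\left(\begin{smallmatrix}x&y\\ t&-x\end{smallmatrix}\right)\in
\ksl_2(\R)$ and take $v_0=(1,0)$. Let $T$ be a $P$-invariant eigendistribution
of $\Box=D_x^2+4D_yD_t$. Where $t\ne0$ the $P$-orbits are open in the
$G$-orbits, so $\tau(\kg)T=0$ there.

Near a point with $t=0$ and $x\neq0$, use the coordinates $y$, $t$ and
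$s=x^2+yt$. The unipotent part of $P$ moves only $y$, so $T$ depends only on
$(t,s)$. The diagonal part multiplies $t$ by any $c\in\R^*$. Hence $tD_tT=0$,
so $D_tT=\varphi(s)\delta(t)$. But $D_tT$ is also odd in $t$. It is therefore
zero, and $T$ depends only on the invariant $s$.

The distributions $\tau(Z)T$ are thus supported by the line $x=t=0$. They are
eigendistributions of $\Box$, and the plane $x=0$ is non-characteristic for
$\Box$. So they vanish.

\section{General results on supports.}\label{sec:gen}

Until \S\ref{sec:sl} the Lie algebra is $\kgl_n$.

\subsection{Relevant points.}\label{sec:rel}

For a matrix $X$, let $e(X)$ be the number of its distinct complex eigenvalues,
and put
\[
r(X)=\dim\C[X],\qquad d(X)=\dim\C[X]v_0,\qquad \kappa=e+r+d.
\]
Fix $X_0$, and let $S(X_0)$ be the germ at $X_0$ of the set
$\{\kappa\le\kappa(X_0)\}$. The functions $e$, $r$, $d$ are lower
semicontinuous, so each of them is constant on $S(X_0)$.

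Let $m_i$ be the multiplicities of the distinct eigenvalues of $X_0$. For $X$
near $X_0$, let $E_i(X)$ be the spectral projector for the eigenvalues close to
the $i$-th one, and let $\lambda_i(X)=\tr(XE_i(X))/m_i$ be their mean. Both are
holomorphic in $X$. A derivative $\dot E_i$ of the projector $E_i$ is block
off-diagonal with respect to $E_i$, so $\tr(X\dot E_i)=0$. Therefore
\begin{equation}\label{eq:dl}
d\lambda_i=E_i/m_i .
\end{equation}

The numbers $r(X)$ and $d(X)$ are the sums of $r_i=\dim\C[X]E_i(X)$ and of
$d_i=\dim\C[X]E_i(X)v_0$. These terms are again lower semicontinuous, hence
constant on $S(X_0)$. Since $e$ is constant there, $X-\lambda_i(X)$ is
nilpotent on the image of $E_i(X)$. So on $S(X_0)$ we have
\begin{equation}\label{eq:min}
(X-\lambda_i(X))^{r_i}E_i(X)=0,\qquad (X-\lambda_i(X))^{d_i}E_i(X)v_0=0 .
\end{equation}

\begin{defin}
The point $X_0$ is \emph{relevant} if $r_i=m_i$ and $d_i\in\{0,m_i\}$ for all
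$i$. Equivalently, $X_0$ has one Jordan block for each eigenvalue, and
$\C[X_0]v_0$ is a sum of generalized eigenspaces.
\end{defin}

\begin{lem}\label{lem:h}
If $X_0$ is not relevant, there is a holomorphic function $h$ near $X_0$ which
vanishes on $S(X_0)$ and whose differential $Y$ at $X_0$ is not nilpotent. If
$X_0$ is invertible, $X_0Y$ is not nilpotent either.
\end{lem}

\begin{proof}
For some $i$, which we drop from the notation, (\ref{eq:min}) provides a vector
$v$ and an integer $k$ with $0<k<m$ such that $(X-\lambda(X))^kE(X)v$ vanishes
on $S(X_0)$, while $w=(X_0-\lambda(X_0))^{k-1}E(X_0)v$ is nonzero. Choose a
linear form $\xi$ with $\xi(w)=1$ and put
\[
h(X)=\xi\bigl((X-\lambda(X))^kE(X)v\bigr).
\]
Let $U=\C[X_0]v$. If $Z$ vanishes on $U$, then $X_0+sZ$ and $X_0$ agree on $U$,
so
\[
h(X_0+sZ)=\xi\bigl((X_0-\lambda(X_0+sZ))^kE(X_0)v\bigr).
\]
Differentiating with (\ref{eq:dl}) gives $\tr(YZ)=-\frac km\tr(EZ)$. As this
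holds for all such $Z$, the image of $Y+\frac kmE$ lies in $U$. Hence $Y$
preserves $U$ and acts on $\C^n/U$ as $-\frac kmE$. On this quotient $E$ has
rank $m-k>0$. So $-k/m$ is an eigenvalue of $Y$, and $-k\lambda(X_0)/m$ is an
eigenvalue of $X_0Y$.
\end{proof}

\subsection{Coordinates at a relevant point.}\label{sec:chart}

Let $X_0\in\kg=\kgl_n(\K)$ be relevant and let $W=\K[X_0]v_0$. Then
$\K^n=W\oplus W'$, where $W'$ is $X_0$-stable and $X_0$ has disjoint spectra on
$W$ and $W'$. The centralizer of $X_0$ is $\K[X_0]$. For $c\ne0$, let
$\gamma_c\in P$ be $1$ on $W$ and $c$ on $W'$. We choose:
\begin{itemize}
\item a linear form $\ell$ with $\ell(v_0)=1$ and $\ell(W')=0$, and we put
$g_t=1-t\otimes\ell$ for $t\in W'$;
\item a complement $\kp'$ of $\kp\cap\K[X_0]$ in $\kp$, stable under the
involution $\gamma_{-1}$;
\item a submanifold $\cC$ of $\kgl(W)\oplus\kgl(W')$ through $X_0$ on which the
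coefficients of the characteristic polynomial are local coordinates. Pairs of
companion matrices will do, since the two spectra are disjoint.
\end{itemize}
In the next lemma, coordinates, vector fields and the sheaf $\cO$ are
holomorphic when we deal with $\cD$-modules. They are real analytic when we
deal with distributions, also if $\K=\C$.

\begin{lem}\label{lem:chart}
The formula $X=\exp(z)g_t\cdot A$ defines coordinates
$(z,t,A)\in\kp'\times W'\times\cC$ near $X_0$, in which:
\begin{itemize}
\item[(a)] the fields $D_z$ and $D_t$ generate $\cO\tau(\kg)$;
\item[(b)] the fields $D_z$ and $\theta=\sum t_jD_{t_j}$ belong to
$\cO\tau(\kp)$, and every $P$-invariant distribution is even in $t$;
\item[(c)] $t=0$ on $S(X_0)$.
\end{itemize}
\end{lem}

\begin{proof}
The map $Z\mapsto Zv_0$ has kernel $\kp$. It sends $\K[X_0]$ onto $W$, and
$W'\otimes\ell$ bijectively onto $W'$. Hence
$\kg=\kp'\oplus(W'\otimes\ell)\oplus\K[X_0]$, and $(z,t)$ are coordinates on
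the orbit of $X_0$. This orbit has codimension $n$ and the characteristic
polynomial is constant on it, so $\cC$ is a complementary transversal. This
gives the coordinates.

The fields $D_z$ and $D_t$ are derivatives of conjugations, by elements of $P$
and of $G$ respectively. Conversely $\tau(\kg)$ kills the characteristic
polynomial, hence the coordinates $A$. This proves (a) and the first claim of
(b). Next, $\gamma_cg_t\gamma_c^{-1}=g_{ct}$ and $\gamma_c\cdot A=A$. So the
element $\exp(z)\gamma_c\exp(-z)$ of $P$ sends $(z,t,A)$ to $(z,ct,A)$, whence
$\theta\in\cO\tau(\kp)$. Moreover $\gamma_{-1}$ sends $(z,t,A)$ to
$(\gamma_{-1}\cdot z,-t,A)$. A $P$-invariant distribution does not depend on
$z$, so it is even in $t$.

Finally $g_t^{-1}v_0=v_0+t$, so $d(X)$ is the dimension of
$\K[A](v_0+t)=W\oplus\K[A]t$. It exceeds $d(X_0)$ unless $t=0$.
\end{proof}

\subsection{Non-characteristic hypersurfaces.}

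We recall an easy and classical case of Holmgren's theorem.

\begin{lem}\label{lem:holm}
Let $u$ be a distribution or a section of a coherent $\cD$-module, and let $h$
be a complex valued analytic function which vanishes on its support. If $Qu=0$
and $\sigma(Q)(x,dh(x))\ne0$, then $u=0$ near $x$.
\end{lem}

\begin{proof}
Near $x$ we have $h^ku=0$ for some $k\geq1$, by \cite[theorem 2.3.3]{Ho} or by
the Nullstellensatz. Let $q$ be the order of $Q$ and $N=k-1+q$. Then
\[
0=h^NQu=\sum_{j\le q}\binom Nj(\ad h)^j(Q)\,h^{N-j}u
=\pm\binom Nq\,q!\;\sigma(Q)(dh)\,h^{k-1}u .
\]
So $h^{k-1}u=0$ near $x$. Repeating this gives $u=0$.
\end{proof}

\begin{prop}\label{prop:supp}
Consider finitely many distributions, or sections of a coherent $\cD$-module,
on an open set $U\subset\kgl_n(\K)$. Assume that, whenever $X\in U$ and
$Y\in\kgl_n(\C)$ is not nilpotent, each of them is killed near $X$ by an
operator whose symbol is nonzero at $(X,Y)$. If the union $S$ of their supports
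is not empty, it contains a relevant point near which $S\subset\{t=0\}$.

If $U\subset Gl_n(\K)$, the same holds with ``$XY$ is not nilpotent'' in place
of ``$Y$ is not nilpotent''.
\end{prop}

\begin{proof}
Take $X_0\in S$ with $\kappa(X_0)$ maximal. Then $S\subset S(X_0)$ near $X_0$.
By lemmas \ref{lem:h} and \ref{lem:holm}, $X_0$ is relevant. Now apply lemma
\ref{lem:chart}(c).
\end{proof}

\section{Proofs for $Gl_n$ and $Sl_n$.}

\subsection{Holonomy.}\label{sec:hol}

The $P$-orbits of nilpotent matrices correspond to the $G$-orbits of pairs
$(Y,v)$ with $Y$ nilpotent and $v\neq0$. It is well known that there are
finitely many. Indeed, write $\C^n=\bigoplus\C[s]/(s^{n_j})$ with $Y$ acting as
$s$; multiplication by a unit in each summand turns each component of $v$ into
a power of $s$.

The condition $Y\perp[\kp,X]$ in (\ref{eq:char}) is equivalent to
$X\perp[\kp,Y]$. So, after exchanging $X$ and $Y$, the set $\Lambda$ is the
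union of the conormal bundles of these orbits. Its dimension is $\dim\kg$, and
$\MP$ is holonomic.

\subsection{An invariant equation.}\label{sec:ode}

Let $X_0\in\kgl_n(\C)$ be relevant, with generalized eigenspaces $V_i$. In
$V_i$ take a basis $w_{ij}=(X_0-\lambda_i(X_0))^jw_{i0}$, $0\le j<m_i$, where
$w_{i0}=E_i(X_0)v_0$ if $V_i\subset W$. Let $C_i(s)$ be the companion matrix of
trace zero given by
\[
w_{ij}\mapsto w_{i,j+1}\quad(j<m_i-1),\qquad
w_{i,m_i-1}\mapsto\sum_{j=2}^{m_i}s_{ij}\,w_{i,m_i-j}.
\]
In \S\ref{sec:chart}, take for $\cC$ the matrices
$\bigoplus(\lambda_i+C_i(s))$, and for $\ell$ the coordinate along one of the
vectors $w_{i0}\in W$. We obtain coordinates $(z,t,\lambda,s)$, where the
$\lambda_i$ are the functions of \S\ref{sec:rel}. Let $\cA$ be the ring of
germs of functions of $(\lambda,s)$, that is of invariant functions, and let
$I$ be its ideal generated by the $s_{ij}$. Put $\nu=\sum m_i(m_i-1)/2$, and
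let $\vartheta$ be the invariant vector field
\[
\vartheta:X\longmapsto X-\textstyle\sum_i\lambda_i(X)E_i(X).
\]

\begin{prop}\label{prop:ode}
Near $X_0$, the ideal $\cJ_F$ contains an operator
$R=b(\vartheta)+\sum_jf_j\vartheta^j$ in which $f_j\in I$ and the roots of $b$
are integers $\geq-\nu$.
\end{prop}

We first recall radial parts. Let $\kh=\C^n$ be the space of eigenvalues
$x_{ij}$, $1\le j\le m_i$, with base point $x_{ij}=\lambda_i(X_0)$. Let
$\cO_\kh$ and $\cD_\kh$ denote germs at this point. Then $\cA=\cO_\kh^\kS$,
where $\kS=\prod\kS_{m_i}$ is a product of symmetric groups. Put
$\delta=\prod_i\prod_{j<k}(x_{ij}-x_{ik})$. For each germ $Q$ at $X_0$ of an
operator commuting with $\tau(\kg)$, there is a $\kS$-invariant
$Q'\in\cD_\kh$ such that
\begin{equation}\label{eq:rad}
Qf=\delta^{-1}Q'(\delta f)\qquad\text{for all }f\in\cA .
\end{equation}
When $Q$ has polynomial coefficients this is Harish-Chandra's theorem
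\cite{HC1}, since the product of the positive roots is $\delta$ times a unit of
$\cA$. Any other $Q$ is an $\cA$-linear combination of such operators. Indeed,
by Kostant \cite{Ko}, a finite dimensional representation of the adjoint group
has polynomial covariants whose values at each regular matrix $X$ form a basis
of the vectors fixed by the centralizer of $X$. This centralizer is connected
here, so we may expand the total symbol of $Q$ in that basis.

If $\sigma(Q)$ is an invariant polynomial in $Y$, then $\sigma(Q')$ is its
restriction to diagonal matrices. This is because, at a matrix with distinct
eigenvalues, $df$ has the eigenvalues $\partial f/\partial x_{ij}$.

\begin{proof}[Proof of proposition \ref{prop:ode}]
\emph{An equation on $\kh$.} Take the operators $Q_k$ of \S\ref{sec:mod}. The
symbols of the $Q_k'$ vanish simultaneously only on the zero section. So
$\cD_\kh/\sum\cD_\kh Q'_k$ is isomorphic to some $\cO_\kh^q$ as a
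$\cD_\kh$-module. Let $\varphi\in\cO_\kh^q$ be the image of $1$, and let
$L=\sum_j\cA\,\vartheta^j\varphi$. Here $\vartheta$ acts on $\kh$ as the Euler
field in the variables $y_{ij}=x_{ij}-\lambda_i$, the $\lambda_i$ being fixed.

Since $\cO_\kh$ is finite over $\cA$, the Artin--Rees lemma gives $p$ such that
$L\cap I^p\cO_\kh^q\subset IL$. The operator
$\beta(\vartheta)=\vartheta(\vartheta-1)\cdots(\vartheta-N)$ kills the Taylor
terms of degree $\le N$ in $y$, and $y_{ij}^{m_i}\in I\cO_\kh$. So for large
$N$, $\beta(\vartheta)\varphi$ lies in $I^p\cO_\kh^q$, hence in $IL$. This
means that there is an identity
\[
R':=\beta(\vartheta)+\sum f'_j\vartheta^j=\sum B_kQ'_k,
\qquad f_j'\in I,\quad B_k\in\cD_\kh .
\]
By averaging, we may take the $B_k$ to be $\kS$-invariant. As
$\delta^{-1}\vartheta\delta=\vartheta+\nu$, the operator $R=\delta^{-1}R'\delta$
has the required form. From now on we regard $R$ as an operator on $\kg$. It
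commutes with $\tau(\kg)$.

\emph{$R$ belongs to $\cI_F$.} The anti-invariant germs on $\kh$ form
$\delta\cA$. So $\delta^{-1}B_k\delta$ preserves $\cA$, and it is therefore a
differential operator $\widetilde B_k$ in $(\lambda,s)$ with holomorphic
coefficients. By (\ref{eq:rad}), $R-\sum\widetilde B_kQ_k$ kills all functions
of $(\lambda,s)$. Hence it lies in the left ideal generated by $D_z$ and $D_t$,
which is $\cD\tau(\kg)$.

\emph{$R$ belongs to $\cJ_F$.} Let $u$ be the class of $R$ in $\MP$, on a
neighborhood of $X_0$ where $R\in\cI_F$. We have $\tau(\kp)u=0$ and
$\Ch(\cD u)\subset\Lambda$. Suppose $u\ne0$. Proposition \ref{prop:supp} gives
a relevant point $X_1$ of its support, and we use the coordinates of lemma
\ref{lem:chart} at $X_1$. Let $m$ be the number of variables $t$. If $m=0$,
then $\cI_F=\cJ_F$ near $X_1$ by (a) and (b), so $u=0$ there. If $m>0$, then
$u$ is supported by $\{t=0\}$, so for large $N$ it is killed by
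\[
\sum_{|\alpha|=N}\frac{N!}{\alpha!}D_t^\alpha t^\alpha
=(\theta+m)(\theta+m+1)\cdots(\theta+m+N-1).
\]
But $\theta u=0$ by (b), so again $u=0$ near $X_1$. Both cases contradict the
choice of $X_1$.
\end{proof}

\subsection{Proof of weak tameness.}\label{sec:wt}

The variety $\Ch(\MP)$ is conic lagrangian and the level sets of $\kappa$ are
constructible. So there is a stratification with connected strata $S$, on each
of which $\kappa$ is constant, such that
$\Ch(\MP)\subset\bigcup\overline{T^*_S\kg}$. We show that any such
stratification satisfies definition \ref{def:wt}.

By \S\ref{sec:rel}, the triples $(m_i,r_i,d_i)$ are the same at all points of a
stratum $S$. If these points are not relevant, (iii) holds by lemma \ref{lem:h}
and (\ref{eq:char}). Otherwise let $X_0\in S$ and use the coordinates
$(z,t,\lambda,s)$. Since $e$ and $d$ are constant on $S$, the stratum lies near
$X_0$ in the manifold $S_0=\{s=0,\ t=0\}$, whose dimension does not depend on
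$X_0$.

Suppose $\dim S<\dim S_0$. If the conormal space of $S$ at $X_0$ were in
$\Lambda$, then $T_{X_0}S$ would contain $[\kp,X_0]$, hence the vectors $D_z$.
Some nonzero combination of the $d\lambda_i$ would then be conormal to $S$. By
(\ref{eq:dl}) it is not nilpotent, a contradiction. So (iii) holds.

Suppose $\dim S=\dim S_0$, so that $S=S_0$ near $X_0$. Let $\rho_c\in P$
multiply $w_{ij}$ by $c^{-j}$ if $V_i\subset W$, and by $c^{m_i-j}$ if
$V_i\subset W'$. Then
\[
\rho_c\cdot\bigl(cC_i(s)\bigr)=C_i\bigl((c^js_{ij})_j\bigr),\qquad
\rho_cg_t\rho_c^{-1}=g_{\rho_ct}.
\]
The flow of $\vartheta$ at time $\log c$ replaces $C_i(s)$ by $cC_i(s)$. Follow
it by the conjugation by $\exp(z)\rho_c\exp(-z)\in P$, and differentiate at
$c=1$. Writing $t=\sum t_{ij}w_{ij}$, we find
\[
\eta:=\sum j\,s_{ij}D_{s_{ij}}+\sum(m_i-j)\,t_{ij}D_{t_{ij}}\equiv\vartheta
\pmod{\cO\tau(\kp)} .
\]
As $\vartheta$ commutes with $\tau(\kp)$, we have $\eta^j\equiv\vartheta^j$
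modulo $\cD\tau(\kp)$ for all $j$. By proposition \ref{prop:ode}, $\cJ_F$
contains $b(\eta)+\sum f_j\eta^j$. The $f_j$ vanish on $S$, so $b$ is a
quasi-$b$-function along $S$, with integer roots $\ge-\nu$.

All the weights in $\eta$ are positive, and those of the $s_{ij}$ add up to
$\nu+\sum(m_i-1)$. So the total weight is $>\nu$ and (ii) holds, unless there
are no variables $s$ and $t$, in which case (i) holds. This proves theorem
\ref{thm:main} for $\kgl_n(\C)$.

\subsection{The case of $Sl_n$, and products.}\label{sec:sl}

The function of lemma \ref{lem:h} satisfies $h(X+c)=h(X)$ and $h(cX)=c^kh(X)$,
so $\tr Y=\tr(X_0Y)=0$. The lemma therefore holds for the restriction of $h$ to
$\ksl_n$ or to $Sl_n$. Lemma \ref{lem:chart} holds there with $\cC$ cut by the
equation $\tr A=0$ or $\det A=1$, and proposition \ref{prop:supp} follows. For
$\ksl_n$, the only change in \S\S\ref{sec:hol}--\ref{sec:wt} is to impose
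$\sum m_i\lambda_i=0$ on $\cC$ and on $\kh$. The field $\vartheta$ is tangent
to this hyperplane, and a nonzero combination of the $d\lambda_i$ on it is
still represented by a nonzero semisimple matrix.

For a direct sum, add up the functions $\kappa$ of the summands. Let $i$ run
over the eigenvalues of all the components, counting those of different
components separately, and call a point relevant if all its components are. In
lemma \ref{lem:h}, use the function $h$ of a component which is not relevant.
In lemma \ref{lem:chart}, use the product of the charts. The nilpotent
$P$-orbits are products of orbits, hence finite in number. The remaining
arguments are unchanged, and none of them requires $F$ to be a product. This
completes the proof of theorem \ref{thm:main}.\qed

\subsection{Application to distributions.}\label{sec:real}

\begin{proof}[Proof of theorems \ref{thm:baruch} and \ref{thm:real}]
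In theorem \ref{thm:real}, the distributions $\tau(Z)T$ are killed by $F$,
which commutes with $\tau(Z)$. In theorem \ref{thm:baruch}, we view $G$ as an
open subset of $\kgl_n(\K)$ and $T$ as a generalized function. The center of
the enveloping algebra contains operators with symbols $\tr((XY)^j)$,
$1\le j\le n$; we take the holomorphic ones if $\K=\C$. They commute with
$\tau(Z)$, so they act on $\tau(Z)T$ by scalars. In both cases, proposition
\ref{prop:supp} applies to the $\tau(Z)T$, where $Z$ runs over a real basis of
the Lie algebra.

Suppose that the union $S$ of their supports is not empty. Take the relevant
point $X_0\in S$ given by the proposition, and let $m$ be the number of real
variables $t$. By lemma \ref{lem:chart}(b), $\theta T=0$ and $T$ is even in
$t$. So each $u=D_{t_j}T$ satisfies $\theta u=-u$ and is odd in $t$. By (a),
$u$ is supported by $S\subset\{t=0\}$. Hence it is locally a finite sum
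\cite[theorem 2.3.5]{Ho}
\[
u=\sum_\alpha u_\alpha(z,A)\,\delta^{(\alpha)}(t),\qquad\text{where}\quad
\theta\delta^{(\alpha)}=-(m+|\alpha|)\,\delta^{(\alpha)}
\]
and $\delta$ now denotes the Dirac distribution. The equation $\theta u=-u$
allows only $\alpha=0$. Then $u$ is both even and odd, so $u=0$.

Thus $D_tT=0$ (an empty condition if $m=0$), and $D_zT=0$ by (b). By (a), all
the $\tau(Z)T$ vanish near $X_0$, which contradicts $X_0\in S$.

So $\tau(\kg)T=0$. For $n\geq2$ the group $P$ meets every component of
$Gl_n(\K)$, and for $n=1$ the action is trivial. Hence $T$ is invariant under
the whole group when its domain is. The remaining assertions now follow from
the regularity theorem quoted in section 1.
\end{proof}

By \S\ref{sec:sl}, the same proof applies to $P$-invariant eigendistributions
on $Sl_n(\K)$.

\begin{rem}\label{rem:sl}
Let $P'$ be the stabilizer of the line $\K v_0$ in $Sl_n(\K)$. If $\K=\C$ or
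$n$ is odd, $P'$ and $P$ induce the same conjugations, so $P$ may be replaced
by $P'$ above. If $\K=\R$ and $n$ is even, the statement with $P'$ is false, so
the corresponding statement of \cite{GL2} must be read with $P$.

For $n=2$, the function $\operatorname{sign}(t)$ in the coordinates of section
2 is a counterexample; compare the final remark of \cite{GL2}. For any even
$n$, the group $P'$ preserves the sign of
$f(Y)=\det(v_0,Yv_0,\dots,Y^{n-1}v_0)$, and $f$ takes both signs on the
$Sl_n(\R)$-orbit of a diagonal element of $\ksl_n(\R)$ with distinct entries.
Restrict the invariant measure of this orbit, which is tempered, to $\{f>0\}$.
Its Fourier transform is an eigendistribution of the invariant operators with
constant coefficients. It is invariant under $P'$ but not under $Sl_n(\R)$.
\end{rem}

\end{document}
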